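\documentclass[11pt, reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof of a restriction estimate]{A short proof of a restriction estimate for a surface of finite type in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the restriction estimate of Li, Miao and Zheng for the surface $(\xi_1,\xi_2,\xi_1^4+\xi_2^4)$, in a larger range and without the factor $R^\varepsilon$. We cut the surface into countably many pieces and place affine images of all of them on a single $C^2$ surface of positive curvature. The theorem of Wang and Wu for this one surface and the trivial $L^\infty$ bound then give a summable estimate for the pieces.
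\end{abstract}

\maketitle

\section{Introduction and main result}

Fourier restriction theory asks how the curvature of a surface affects the integrability of the Fourier transforms of the measures it carries. For a compact surface $S\subset\R^3$ with surface measure $d\sigma$, let
\[
\mathcal E_Sf(x):=\int_S f(\omega)\,e(x\cdot\omega)\,d\sigma(\omega),\qquad e(t):=e^{2\pi it}.
\]
Stein conjectured that $\mathcal E_S$ maps $L^\infty(S)$ to $L^p(\R^3)$ for all $p>3$ when $S$ has positive definite second fundamental form. The planar analogue goes back to Fefferman--Stein \cite{F70} and Zygmund \cite{Z74}. In $\R^3$, Tao \cite{Tao} obtained the range $p>\frac{10}3$, Bourgain--Guth \cite{BG} went below this exponent, and Guth \cite{Guth} reached $p>\frac{13}4$. Wang--Wu \cite{WW} proved an $L^p$-$L^p$ estimate for $p>\frac{22}7$ and surfaces of class $C^2$. A recent preprint \cite{OAI}, which we do not use, announces the full range for smooth surfaces.

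These results do not cover surfaces whose curvature vanishes. For surfaces of finite type the $L^2$ theory is developed by Ikromov--M\"uller \cite{IM}. Beyond $L^2$, a basic model is
\[
F^2_4:=\big\{(\xi_1,\xi_2,\xi_1^4+\xi_2^4):\ (\xi_1,\xi_2)\in[0,1]^2\big\},
\]
whose Gaussian curvature vanishes where $\xi_1\xi_2=0$. We identify functions on $F_4^2$ with functions on $[0,1]^2$, and for $Q\subset[0,1]^2$ we put
\[
\mathcal E_Qg(x):=\int_Q g(\xi)\,e\big(x_1\xi_1+x_2\xi_2+x_3(\xi_1^4+\xi_2^4)\big)\,d\xi .
\]
Buschenhenke--M\"uller--Vargas \cite{BMV} proved the $L^\infty$-$L^p$ estimate for this operator when $p>\frac{10}3$. Schwend--Stovall \cite{SS} recovered it from estimates above rectangles. Li--Miao--Zheng \cite[Theorem 1.1]{LMZ} then showed that, on balls $B_R$ of radius $R\ge1$,
\begin{equation}\label{equ:LMZ}
\|\mathcal E_{[0,1]^2}g\|_{L^p(B_R)}\le C(\varepsilon,p)R^\varepsilon\|g\|_{L^\infty(F_4^2)},\qquad p>3.3,\quad \varepsilon>0.
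\end{equation}
Their proof combines Guth's theorem, the theorem of \cite{BMV}, Bourgain--Demeter decoupling \cite{BD}, a wave packet decomposition, a square function estimate, a planar Kakeya estimate and an induction on scales.

Our purpose is to give a much shorter proof of \eqref{equ:LMZ}. Since $\frac{23}7=3.285\ldots<3.3$, it is contained in the following result.

\begin{theorem}\label{thm:main}
For every $p>\frac{23}7$,
\begin{equation}\label{equ:main}
\|\mathcal E_{[0,1]^2}g\|_{L^p(\R^3)}\le C(p)\|g\|_{L^\infty(F_4^2)}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:input}
Already on $[\frac12,1]^2$, \eqref{equ:LMZ} is an estimate below $\frac{10}3$ for a positively curved surface, so any proof has to prove or quote a theorem of that kind. In \cite{LMZ} it is Guth's theorem. Here it is the theorem of Wang--Wu, and nothing else is quoted. We do not simplify that deep theorem. What we simplify is the passage from positive to vanishing curvature, which is the subject of \cite{LMZ}.
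\end{remark}

\begin{remark}\label{rem:related}
Rescaling rectangles on which the curvature is roughly constant is standard; see \cite{BMV,SS,LMZ}. J.~Wang \cite{JW} combined the rescaling of \cite{LMZ} with the Wang--Wu estimate for surfaces of type $3$. Jin \cite{Jin} treated the hyperbolic analogues of $F_4^2$ for exponents above $\frac{13}4$ by polynomial partitioning over eccentric rectangles, and remarked that his method extends to the elliptic case. The step that we have not seen in this literature is Lemma \ref{lem:glue}. It is in the spirit of the classical condensation of singularities.
\end{remark}

{\bf Outline of the proof of Theorem \ref{thm:main}:}
A rectangle on which $\xi_1$ and $\xi_2$ are each roughly constant can be rescaled so that both principal curvatures are about $1$. The difficulty, pointed out in \cite{SS}, is uniformity: the third derivatives of the rescaled phases blow up as the rectangles become thinner. We use rectangles slightly finer than dyadic ones, so that the oscillation of the rescaled second derivatives tends to zero. All the rescaled pieces then fit on one fixed $C^2$ surface, and uniformity is automatic. On a rectangle where $\xi_1\xi_2\sim\rho$ this gives
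\[
\int_{\R^3}|\mathcal E_\tau g|^q\lesssim\rho^{3-q}\quad\big(q>\tfrac{22}7\big),\qquad\text{while}\qquad |\mathcal E_\tau g|\le\rho ,
\]
for $|g|\le1$. Hence $\int|\mathcal E_\tau g|^p\lesssim\rho^{p+3-2q}$, and the pieces can be summed when $p>2q-3$.

\medskip

Section 2 contains the decomposition and the auxiliary surface. In Section 3 we prove Theorem \ref{thm:main}, and then show in a separate subsection that the range can be enlarged to $p>\frac{35}{11}$.

\medskip

{\bf Notations:} We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on the Lebesgue exponents involved, and $X\sim Y$ if $X\lesssim Y\lesssim X$. The Lebesgue measure of a set $Q$ is $|Q|$.

\section{Preliminaries and a decomposition}

\subsection{Surfaces of positive curvature}

The following is Theorem 0.2 of \cite{WW}, with the hypotheses of Conjecture 0.1 there written out. The factor $2\pi$ in our phase only changes the constant.

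\begin{theorem}[Wang--Wu \cite{WW}]\label{thm:WW}
Let $S\subset\R^3$ be a compact $C^2$ surface, possibly with boundary, with strictly positive second fundamental form. For every $q>\frac{22}7$ there is a constant $C(q,S)$ such that
\[
\|\mathcal E_Sf\|_{L^q(\R^3)}\le C(q,S)\|f\|_{L^q(S,d\sigma)}\qquad\text{for all } f\in L^q(S,d\sigma).
\]
\end{theorem}

We apply it to one surface only, so we need no information on how the constant depends on $S$.

\subsection{A decomposition adapted to $F_4^2$}

For integers $n,j,k\ge0$ put
\[
a_n:=2^{-\sqrt n},\qquad I_n:=[a_{n+1},a_n],\qquad \tau_{j,k}:=I_j\times I_k .
\]
The rectangles $\tau_{j,k}$ tile $(0,1]^2$. The sequence $a_n$ has two properties that we need:
\begin{equation}\label{equ:an}
\frac{a_{n+1}}{a_n}\to1,\qquad\text{and}\qquad \sum_{n\ge0}a_n^\gamma<\infty\quad\text{for every }\gamma>0 .
\end{equation}
Note also that $\frac12\le a_{n+1}/a_n<1$.

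On $I_n$ the second derivative of $t^4$ is comparable to $a_n^2$, so the natural variable is $s=a_nt$. It ranges over
\[
J_n:=a_nI_n=[a_na_{n+1},\,a_n^2].
\]
Since $a_{n+1}^2<a_na_{n+1}$, the intervals $J_n$ are pairwise disjoint. This leaves room to join the rescaled arcs of $t^4$ into one convex function.

\begin{lemma}\label{lem:glue}
There are a real function $\varphi\in C^2(\R)$ with $3\le\varphi''\le12$ and real numbers $b_n,c_n$ such that, for every $n\ge0$,
\begin{equation}\label{equ:glue}
t^4=\varphi(a_nt)+b_nt+c_n,\qquad t\in I_n .
\end{equation}
\end{lemma}

\begin{proof}
Define $w(s):=12s^2/a_n^4$ for $s\in J_n$. Interpolate linearly across each gap $[a_{n+1}^2,a_na_{n+1}]$ between $J_{n+1}$ and $J_n$, and put $w:=12$ outside $(0,1]$. Then $w$ is continuous away from $0$, and
\[
3\le12\Big(\frac{a_{n+1}}{a_n}\Big)^2\le w(s)\le12,\qquad s\in[a_{n+1}^2,a_n^2].
\]
As $a_{n+1}/a_n\to1$, the function $w$ is continuous at $0$ as well. Choose $\varphi$ with $\varphi''=w$. For $t\in I_n$,
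\[
\frac{d^2}{dt^2}\,\varphi(a_nt)=a_n^2\,w(a_nt)=12t^2 ,
\]
so $t^4-\varphi(a_nt)$ is affine on $I_n$.
\end{proof}

Fix this $\varphi$. The graph of $\varphi(\eta_1)+\varphi(\eta_2)$ over the disc $|\eta|\le2$ is a compact $C^2$ surface with boundary. Its second fundamental form is strictly positive because $\varphi''\ge3$, and its surface measure has a density with respect to $d\eta$ that is bounded above and below. So for
\[
Tf(x):=\int_{[0,1]^2}f(\eta)\,e\big(x_1\eta_1+x_2\eta_2+x_3(\varphi(\eta_1)+\varphi(\eta_2))\big)\,d\eta ,
\]
Theorem \ref{thm:WW} gives
\begin{equation}\label{equ:T}
\|Tf\|_{L^q(\R^3)}\lesssim\|f\|_{L^q([0,1]^2)},\qquad q>\tfrac{22}7 .
\end{equation}

\begin{remark}
The function $\varphi$ is not of class $C^3$, since $\varphi'''\sim a_n^{-2}$ on $J_n$. It is therefore essential that Theorem \ref{thm:WW} assumes only $C^2$ regularity. The theorems for smooth surfaces in \cite{Guth,OAI} cannot be substituted for it.
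\end{remark}

\section{Proof of Theorem \ref{thm:main}}

We may assume that $|g|\le1$ and $p<\infty$. We claim that, uniformly in $j$ and $k$,
\begin{equation}\label{equ:claim}
\int_{\R^3}|\mathcal E_{\tau_{j,k}}g|^q\,dx\lesssim(a_ja_k)^{3-q},\qquad q>\tfrac{22}7 .
\end{equation}

Assume this for the moment. Since $p>\frac{23}7$, we can fix $q$ with $\frac{22}7<q<\frac{p+3}2$. Then $q<p$ and $\gamma:=(p+3-2q)/p>0$. The trivial bound $|\mathcal E_{\tau_{j,k}}g|\le|\tau_{j,k}|\le a_ja_k$ and \eqref{equ:claim} give
\[
\int_{\R^3}|\mathcal E_{\tau_{j,k}}g|^p\,dx\le(a_ja_k)^{p-q}\int_{\R^3}|\mathcal E_{\tau_{j,k}}g|^q\,dx\lesssim(a_ja_k)^{p\gamma}.
\]
By the triangle inequality and \eqref{equ:an},
\[
\|\mathcal E_{[0,1]^2}g\|_{L^p(\R^3)}\le\sum_{j,k\ge0}\|\mathcal E_{\tau_{j,k}}g\|_{L^p(\R^3)}\lesssim\Big(\sum_{n\ge0}a_n^\gamma\Big)^2<\infty ,
\]
which is \eqref{equ:main}. It remains to prove the claim.

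\subsection{Restriction estimate for $\tau_{j,k}$}

Put $\rho:=a_ja_k$. The change of variables $\eta=(a_j\xi_1,a_k\xi_2)$ maps $\tau_{j,k}$ onto $J_j\times J_k\subset[0,1]^2$. Let
\[
\tilde g(\eta):=g\Big(\frac{\eta_1}{a_j},\frac{\eta_2}{a_k}\Big)\mathbf 1_{J_j\times J_k}(\eta),\qquad
\tilde x:=\Big(\frac{x_1+b_jx_3}{a_j},\ \frac{x_2+b_kx_3}{a_k},\ x_3\Big).
\]
By \eqref{equ:glue}, for $\xi\in\tau_{j,k}$,
\[
x_1\xi_1+x_2\xi_2+x_3(\xi_1^4+\xi_2^4)=\tilde x_1\eta_1+\tilde x_2\eta_2+\tilde x_3\big(\varphi(\eta_1)+\varphi(\eta_2)\big)+(c_j+c_k)x_3 .
\]
Since $d\xi=\rho^{-1}d\eta$, it follows that $|\mathcal E_{\tau_{j,k}}g(x)|=\rho^{-1}|T\tilde g(\tilde x)|$. Using $dx=\rho\,d\tilde x$, then \eqref{equ:T}, and finally $|J_n|\le a_n^2$, we obtain
\[
\int_{\R^3}|\mathcal E_{\tau_{j,k}}g|^q\,dx=\rho^{1-q}\int_{\R^3}|T\tilde g|^q\,d\tilde x\lesssim\rho^{1-q}\,|J_j|\,|J_k|\le\rho^{3-q}.
\]
This proves \eqref{equ:claim}, and with it Theorem \ref{thm:main} and \eqref{equ:LMZ}. \qed

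\subsection{A larger range}

This subsection is not needed for Theorem \ref{thm:main}. We replace the trivial bound by the planar restriction theorem (\cite{F70,Z74}; see \cite[Chapter IX]{Stein93}): the extension operator of a smooth compact plane arc with nonvanishing curvature maps $L^\infty$ to $L^r(\R^2)$ for $r>4$. We use it through the slicing argument of Drury--Guo \cite{DG}, as is also done in \cite{SS}.

\begin{proposition}\label{prop:wider}
The estimate \eqref{equ:main} holds for every $p>\frac{35}{11}=3.18\ldots$.
\end{proposition}

\begin{proof}
Let $|g|\le1$. Since $|\mathcal E_{[0,1]^2}g|\le1$, we may assume $p<4$. The square is tiled, up to a null set, by the sets $\lambda L$, where $L:=[0,1]^2\setminus[0,\frac12]^2$ and $\lambda=1,\frac12,\frac14,\dots$. By homogeneity,
\[
\|\mathcal E_{\lambda L}g\|_{L^p(\R^3)}=\lambda^{2-\frac6p}\,\|\mathcal E_L[g(\lambda\,\cdot)]\|_{L^p(\R^3)} ,
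\]
and $2-\frac6p>0$. So it suffices to bound $\mathcal E_L$. By the symmetry in $\xi_1$ and $\xi_2$, it suffices to bound $\mathcal E_{[\frac12,1]\times[0,1]}=\sum_k\mathcal E_{\tau_{0,k}}$.

Let $r>4$ and $\frac1r+\frac1{r'}=1$. Write
\[
\mathcal E_{\tau_{0,k}}g(x)=\int_{I_k}e(x_2\xi_2)\,G_{\xi_2}(x_1,x_3)\,d\xi_2,
\]
where
\[
G_{\xi_2}(x_1,x_3):=e(x_3\xi_2^4)\int_{1/2}^1g(\xi)\,e(x_1\xi_1+x_3\xi_1^4)\,d\xi_1 .
\]
The planar theorem gives $\|G_{\xi_2}\|_{L^r(\R^2)}\lesssim1$ for each $\xi_2$. By the Hausdorff--Young inequality in $x_2$ and Minkowski's inequality,
\[
\|\mathcal E_{\tau_{0,k}}g\|_{L^r(\R^3)}\le\Big(\int_{I_k}\|G_{\xi_2}\|_{L^r(\R^2)}^{r'}\,d\xi_2\Big)^{1/r'}\lesssim a_k^{1-\frac1r}.
\]
Take $\frac{22}7<q<p$ and write $p=(1-\theta)q+\theta r$. H\"older's inequality and \eqref{equ:claim} yield
\[
\int_{\R^3}|\mathcal E_{\tau_{0,k}}g|^p\,dx\lesssim a_k^{(1-\theta)(3-q)+\theta(r-1)} .
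\]
As $(q,r)\to(\frac{22}7,4)$ we have $\theta\to\frac{7p-22}6$, and the exponent tends to $\frac{11p-35}3>0$. Fix $q$ and $r$ for which the exponent is positive, and sum the $L^p$ norms over $k$ using \eqref{equ:an}.
\end{proof}

\begin{remark}
If Theorem \ref{thm:WW} is known for $q>q_0$, where $3\le q_0<4$, the two arguments give \eqref{equ:main} for $p>2q_0-3$ and $p>7-\frac{12}{q_0}$ respectively. In particular, the restriction conjecture for $C^2$ surfaces, as formulated in \cite{WW}, implies \eqref{equ:main} for all $p>3$.
\end{remark}

\end{document}
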